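\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite,url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\vX{\mathbf X}
\def\vY{\mathbf Y}
\def\vp{\mathbf p}
\def\vq{\mathbf q}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Determinants of matrices over arbitrary sets]
{On counting matrices of given determinant over arbitrary sets via planar incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shkredov and Shparlinski have improved, by a power of $X$, the trivial bound
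$O(X^{n^2-1})$ on the number of $n\times n$ matrices, $n\ge 3$, having a given
determinant and entries in an arbitrary set of $X$ real numbers. We give a short
proof of their theorem, in which the only incidence result used is the
Szemer\'edi--Trotter theorem in the plane. The proof gives the stronger bound
$O(X^{n^2-2}\log X)$, which for $n=3$ is best possible up to the logarithm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Let $\cX\subseteq\R$ be a finite set of cardinality $X$. For $d\in\R$, let
$D_n(\cX,d)$ count the matrices
\[
\vX=(x_{i,j})_{1\le i,j\le n}\in\cX^{n\times n}
\qquad\text{with}\qquad \det\vX=d\,,
\]
and put
\[
D_n^*(\cX)=\max_{d\ne 0}D_n(\cX,d)\mand D_n(\cX)=\max_{d\in\R}D_n(\cX,d)\,.
\]
Throughout, the constants implied by the symbols $O$, $\ll$ and $\gg$ may depend
on $n$ only. The trivial bound is $D_n(\cX)\ll X^{n^2-1}$.

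Much more is known when $\cX$ has arithmetic structure. For matrices with bounded
integer entries, the classical results are those of Duke, Rudnick and
Sarnak~\cite{DRS} and of Katznelson~\cite{Kat}. For subsets of a multiplicative
group of bounded rank, Manning, Ostafe and Shparlinski~\cite{MOS} save a factor
$X^{\lceil n/2\rceil}$.

For arbitrary sets, Shkredov and Shparlinski~\cite[Theorem~1.1]{ShSh} have shown
that, with an absolute constant $\eta>0$,
\begin{equation}\label{eq:SS3}
D_3^*(\cX)\ll X^{59/8-\eta}\mand D_3(\cX)\ll X^{15/2}\,,
\end{equation}
while for $n\ge 4$,
\begin{equation}\label{eq:SSn}
D_n^*(\cX)\ll X^{n^2-13/8-\eta}\mand D_n(\cX)\ll X^{n^2-2+2/n}\,.
\end{equation}
Their proof develops point--hyperplane incidence bounds in every dimension. It
also relies on a theorem of Lund~\cite{Lund} on nondegenerate flats, on a
point--surface incidence bound of Zahl~\cite{Zahl}, and on an energy estimate of
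Rudnev and Shkredov~\cite{RuSh}.

\subsection{Main result}

We derive all four bounds from a single estimate, whose proof needs none of these
tools.

\begin{theorem}\label{thm:main}
For any $n\ge 3$ and any finite set $\cX\subseteq\R$ of cardinality $X\ge 2$, we have
\[
D_n(\cX)\ll X^{n^2-2}\log X\,.
\]
\end{theorem}

Since $D_n^*(\cX)\le D_n(\cX)$, Theorem~\ref{thm:main}
implies~\eqref{eq:SS3} and~\eqref{eq:SSn} in full, for example with $\eta=1/4$.

The main case is $n=3$ and $d\ne0$. We fix one row and project the other two
along it, so that the equation $\det\vX=d$ describes incidences between points
and lines in the plane. The projection can be far from injective for some choices
of the fixed row. The key observation is that, on average over this row, it is
injective up to a logarithmic factor (Lemma~\ref{lem:proj}). The singular case is
a count of collinear triples, and larger matrices are treated by Gaussian
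elimination.

Two steps are taken from~\cite[Section~3]{ShSh}: the rescaling of rows when
$d=0$, and the use of elimination and shifted sets to lower the dimension. The
treatment of $2\times2$ determinants as point--line incidences is standard,
see~\cite{PaSh} for triangles of given area and~\cite{IRR} for bilinear forms.
The use of incidences with weights is also standard, see~\cite{IRR}.

\section{Some results from incidence geometry}

\subsection{Lines and Cartesian products}

We start with the theorem of Szemer\'edi and Trotter~\cite{SzTr}.

\begin{lemma}\label{lem:ST}
The number of incidences between $P$ distinct points and $L$ distinct lines in
$\R^2$ is $O\left((PL)^{2/3}+P+L\right)$.
\end{lemma}

The next statement is a form of the bound of Elekes and Ruzsa~\cite{ElRu} on
collinear triples. We include its short proof.

\begin{lemma}\label{lem:cubes}
Let $\cU\subseteq\R$ be a set of cardinality $U\ge2$, and let $\cL$ be a set of at
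most $U^4$ lines in $\R^2$. Then
\[
\sum_{\ell\in\cL}\#\left(\ell\cap\cU^2\right)^3\ll U^4\log U\,.
\]
\end{lemma}

\begin{proof}
Let $k_1\ge k_2\ge\ldots$ be the numbers $\#(\ell\cap\cU^2)$, $\ell\in\cL$, in
non-increasing order. A line contains at most $U$ points of $\cU^2$, so for
$j\le U$ we have $k_j^3\le U^3\le U^4/j$. For $U<j\le\#\cL\le U^4$,
Lemma~\ref{lem:ST}, applied to $\cU^2$ and the first $j$ lines, gives
\[
jk_j\ll U^{4/3}j^{2/3}+U^2+j\ll U^{4/3}j^{2/3}\,.
\]
Hence $k_j^3\ll U^4/j$ in both cases, and it remains to sum over $j$.
\end{proof}

\subsection{Projections of Cartesian products}

For $\vz\in\cX^3$, we define
\[
E(\vz)=\#\left\{(\vx,\vy)\in\cX^3\times\cX^3:~\vx-\vy\in\R\vz\right\}\,.
\]
The pairs with $\vx=\vy$ already give $E(\vz)\ge X^3$. We now show that on
average $E(\vz)$ is not much larger. A similar use of the H\"older inequality
over a family of parallel lines appears in~\cite{MRSS}.

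\begin{lemma}\label{lem:proj}
For any set $\cX\subseteq\R\setminus\{0\}$ of cardinality $X\ge2$, we have
\[
\sum_{\vz\in\cX^3}E(\vz)\ll X^6\log X\,.
\]
\end{lemma}

\begin{proof}
Let $\cT=\{(a-b)/c:~a,b,c\in\cX\}$, so that $\#\cT\le X^3$. The sum counts the
solutions to
\[
x_i=tz_i+y_i\,,\qquad i=1,2,3\,,
\]
with $\vx,\vy,\vz\in\cX^3$ and $t\in\cT$. Let $\ell_{t,b}$ be the line $v=tu+b$ in
the $(u,v)$-plane. For a fixed $t$, the three equations involve disjoint sets of
variables, and each has $\sum_{b\in\cX}\#(\ell_{t,b}\cap\cX^2)$ solutions. By the
H\"older inequality,
\[
\sum_{\vz\in\cX^3}E(\vz)
=\sum_{t\in\cT}\left(\sum_{b\in\cX}\#\left(\ell_{t,b}\cap\cX^2\right)\right)^3
\le X^2\sum_{t\in\cT}\sum_{b\in\cX}\#\left(\ell_{t,b}\cap\cX^2\right)^3 .
\]
The lines $\ell_{t,b}$ here are pairwise distinct and there are at most $X^4$ of
them, so the result follows from Lemma~\ref{lem:cubes}.
\end{proof}

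\section{Proof of Theorem~\ref{thm:main}}

\subsection{Removing zero entries}

The Schwartz--Zippel lemma~\cite{Schw} states that a nonzero polynomial of degree
at most $n$ in $m$ variables has at most $nX^{m-1}$ zeros in $\cX^m$. If any one
entry of $\vX$ is set to zero, then $\det\vX-d$ remains a nonzero polynomial in
the other $n^2-1$ entries. Therefore
\[
D_n(\cX,d)\le D_n(\cX\setminus\{0\},d)+n^3X^{n^2-2}\,.
\]
Thus, for each $n$, it is enough to prove the theorem when $0\notin\cX$, which we
assume from now on. For $n=3$ we denote the rows of $\vX$ by
$\vx,\vy,\vz\in\cX^3$.

\subsection{The case of $n=3$ and $d=0$}

We fix the last column $(x_3,y_3,z_3)$ in one of $X^3$ ways and put
\[
\cU=x_3^{-1}\cX\cup y_3^{-1}\cX\cup z_3^{-1}\cX\,,\qquad U=\#\cU\le 3X\,.
\]
Dividing each row by its last entry, we see that $\det\vX=0$ exactly when the
points
\[
(x_1/x_3,\,x_2/x_3),\quad (y_1/y_3,\,y_2/y_3),\quad (z_1/z_3,\,z_2/z_3)
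\]
of $\cU^2$ are collinear. These points determine $\vX$. Every collinear triple,
including one with repeated points, lies on one of the at most $U^4$ lines that
join two distinct points of $\cU^2$. By Lemma~\ref{lem:cubes} there are
$O(X^4\log X)$ such triples, and so
\[
D_3(\cX,0)\ll X^7\log X\,.
\]

\subsection{The case of $n=3$ and $d\ne0$}

We fix $\vz$ and let $N(\vz)$ be the number of pairs
$(\vx,\vy)\in\cX^3\times\cX^3$ with $\det\vX=d$. Consider the linear map
\[
\pi:\R^3\to\R^2\,,\qquad
\pi(\vx)=\left(x_1-x_3z_1/z_3,\ x_2-x_3z_2/z_3\right),
\]
whose kernel is $\R\vz$. Subtracting multiples of the third row from the first
two, we see that $\det\vX=d$ is equivalent to
\begin{equation}\label{eq:planar}
p_1q_2-p_2q_1=d/z_3\,,
\end{equation}
where $\vp=\pi(\vx)$ and $\vq=\pi(\vy)$. Since $d\ne0$, this equation has no
solutions with $\vq=\mathbf 0$, and distinct nonzero vectors $\vq$ define distinct
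lines in the $\vp$-plane.

Let $\mu(\vp)$ be the number of $\vx\in\cX^3$ with $\pi(\vx)=\vp$. We have
$\mu(\vp)\le X$, as $\vp$ and $x_3$ determine $\vx$. For $j=1,\ldots,X$, put
\[
\cP_j=\{\vp\in\R^2:~\mu(\vp)\ge j\}\mand P_j=\#\cP_j\,.
\]
Each $\vp$ belongs to exactly $\mu(\vp)$ of these nested sets, and hence
\begin{equation}\label{eq:levels}
\sum_{j=1}^XP_j=X^3\,,\qquad jP_j\le X^3\,,\qquad
\sum_{j=1}^XjP_j\le\sum_{\vp}\mu(\vp)^2=E(\vz)\,.
\end{equation}
For the same reason, $N(\vz)$ is the sum, over $1\le i,j\le X$, of the number of
solutions $(\vp,\vq)\in\cP_i\times\cP_j$ to~\eqref{eq:planar}. Thus
Lemma~\ref{lem:ST} gives
\[
N(\vz)\ll\sum_{i,j=1}^X\left((P_iP_j)^{2/3}+P_i+P_j\right)
=\left(\sum_{j=1}^XP_j^{2/3}\right)^2+2X^4\,.
\]
By the Cauchy inequality and~\eqref{eq:levels},
\[
\left(\sum_{j=1}^XP_j^{2/3}\right)^2
\le\sum_{j=1}^Xj^{-4/3}\cdot\sum_{j=1}^X(jP_j)^{4/3}
\ll X\sum_{j=1}^XjP_j\le XE(\vz)\,.
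\]
Summing over $\vz$ and using Lemma~\ref{lem:proj}, we obtain
\[
D_3(\cX,d)\ll X\sum_{\vz\in\cX^3}E(\vz)+X^7\ll X^7\log X\,.
\]
This proves the theorem for $n=3$.

\subsection{The case of $n\ge4$}

We argue by induction on $n$. Fix the last row and the last column of $\vX$ in one
of $X^{2n-1}$ ways. Since $x_{n,n}\ne0$, one step of Gaussian elimination gives
$\det\vX=x_{n,n}\det\vY$, where
\[
\vY=\left(x_{i,j}-\xi_{i,j}\right)_{1\le i,j\le n-1}
\mand \xi_{i,j}=x_{i,n}x_{n,j}/x_{n,n}\,.
\]
The shifts $\xi_{i,j}$ are fixed, so $\vY$ determines $\vX$. The entries of $\vY$
lie in the set
\[
\cY=\bigcup_{1\le i,j\le n-1}\left(\cX-\xi_{i,j}\right),
\]
of cardinality between $X$ and $(n-1)^2X$. By the induction hypothesis, there are
$D_{n-1}(\cY,d/x_{n,n})\ll X^{(n-1)^2-2}\log X$ possibilities for $\vY$. Hence
\[
D_n(\cX,d)\ll X^{2n-1}\cdot X^{(n-1)^2-2}\log X=X^{n^2-2}\log X\,,
\]
and the proof is complete.\qed

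\section{Comments}

\subsection{Tightness}

Geometric progressions, as considered in~\cite[Section~4.1]{ShSh}, show that the
exponent in Theorem~\ref{thm:main} cannot be lowered for $n=3$. Indeed, let
$\cX=\{2,2^2,\ldots,2^X\}$ and $m=\lfloor X/2\rfloor$. Choose the first row in
$\{2,\ldots,2^m\}^3$, obtain the second by multiplying it by one of
$2,\ldots,2^m$, and choose the third freely. This gives
$D_3(\cX,0)\ge m^4X^3\gg X^7$.

\subsection{Other fields}

The proof uses no property of the field $\R$ other than Lemma~\ref{lem:ST}, and
this lemma is only applied with $PL\ll X^6$. By a result of T\'oth~\cite{Toth},
Lemma~\ref{lem:ST} holds over $\C$, and hence so does Theorem~\ref{thm:main}.
According to a recent preprint of Lewko~\cite[Theorem~1]{Lew},
Lemma~\ref{lem:ST} also holds over any field of characteristic $p>0$, provided
that $PL\le p^3$. Given this result, Theorem~\ref{thm:main} holds in
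characteristic $p$ for $X\le c(n)p^{1/2}$, with some $c(n)>0$.

\subsection{Further questions}

We do not know whether the logarithm in Theorem~\ref{thm:main} is necessary, or
whether $D_3^*(\cX)$ admits an exponent below $7$. Our induction only preserves
the saving obtained for $n=3$. In particular, it does not settle the
conjecture~\cite[Conjecture~4.1]{ShSh} that $D_n(\cX)\ll X^{n^2-c\log n}$ for some
absolute constant $c>0$.

\begin{thebibliography}{99}

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak,
`Density of integer points on affine homogeneous varieties',
\textit{Duke Math. J.}, \textbf{71} (1993), 143--179.

\bibitem{ElRu} G. Elekes and I. Z. Ruzsa, `Few sums, many products',
\textit{Studia Sci. Math. Hungar.}, \textbf{40} (2003), 301--308.

\bibitem{IRR} A. Iosevich, O. Roche-Newton and M. Rudnev,
`On discrete values of bilinear forms',
\textit{Sb. Math.}, \textbf{209} (2018), 1482--1497.

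\bibitem{Kat} Y. R. Katznelson,
`Singular matrices and a uniform bound for congruence groups of
$\mathrm{SL}_n(\mathbb Z)$',
\textit{Duke Math. J.}, \textbf{69} (1993), 121--136.

\bibitem{Lew} M. Lewko, `A Szemer\'edi--Trotter theorem in arbitrary fields',
\textit{Preprint}, 2026, available from \url{https://arxiv.org/abs/2609.27023}.

\bibitem{Lund} B. Lund, `Two theorems on point-flat incidences',
\textit{Comput. Geom.}, \textbf{92} (2021), Art.~101681.

\bibitem{MOS} A. Manning, A. Ostafe and I. E. Shparlinski,
`Counting matrices over finite rank multiplicative groups',
\textit{Pacific J. Math.}, \textbf{340} (2026), no.~1,
\url{https://doi.org/10.2140/pjm.2026.340.115}.

\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov and Y. N. Shteinikov,
`On the few products, many sums problem',
\textit{J. Th\'eor. Nombres Bordeaux}, \textbf{31} (2019), 573--602.

\bibitem{PaSh} J. Pach and M. Sharir,
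`Repeated angles in the plane and related problems',
\textit{J. Combin. Theory, Ser.~A}, \textbf{59} (1992), 12--22.

\bibitem{RuSh} M. Rudnev and I. D. Shkredov,
`On the growth rate in $\mathrm{SL}_2(\mathbb F_p)$, the affine group and
sum-product type implications',
\textit{Mathematika}, \textbf{68} (2022), 738--783.

\bibitem{Schw} J. T. Schwartz,
`Fast probabilistic algorithms for verification of polynomial identities',
\textit{J. ACM}, \textbf{27} (1980), 701--717.

\bibitem{ShSh} I. D. Shkredov and I. E. Shparlinski,
`On the determinants of matrices with elements from arbitrary sets',
\textit{Preprint}, 2024, available from \url{https://arxiv.org/abs/2408.04350}.

\bibitem{SzTr} E. Szemer\'edi and W. T. Trotter,
`Extremal problems in discrete geometry',
\textit{Combinatorica}, \textbf{3} (1983), 381--392.

\bibitem{Toth} C. D. T\'oth,
`The Szemer\'edi--Trotter theorem in the complex plane',
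\textit{Combinatorica}, \textbf{35} (2015), 95--126.

\bibitem{Zahl} J. Zahl,
`An improved bound on the number of point-surface incidences in three dimensions',
\textit{Contrib. Discrete Math.}, \textbf{8} (2013), 100--121.

\end{thebibliography}

\end{document}
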